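\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Exponential homology torsion growth from a half-turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Alexandrov's theorem that, in every dimension $n\ge 3$, the torsion in the homology of compact hyperbolic manifolds can grow exponentially with the volume in all degrees $1,\dots,n-2$. We cut one explicit congruence manifold along a hypersurface, reglue it by a half-turn, and pass to cyclic covers. The torsion classes are represented by submanifolds and detected by intersection numbers modulo $2$.
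\end{abstract}

\maketitle

\section{Introduction}

How much torsion can the homology of a hyperbolic manifold of given volume contain? For congruence towers, Bergeron--Venkatesh (\cite{BV13}) conjecture a precise growth rate. A general upper bound is due to Bader--Gelander--Sauer; we state it for compact hyperbolic manifolds only.

\begin{theorem}[\cite{BGS20}]
If $n\ne 3$, there is a constant $C_n$ such that all compact hyperbolic $n$-manifolds $M$ satisfy $\log|\tors H_i(M;\Z)|\le C_n\vol(M)$ in all degrees $i$.
\end{theorem}

Alexandrov showed that the linear dependence on the volume is optimal. The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[cf.\ {\cite[Theorem~1.2]{Ale25}}]\label{thm:main}
Let $n\ge 3$. There are compact orientable arithmetic hyperbolic $n$-manifolds of simplest type $M_p=\HH^n/\Gamma_p$, one for each integer $p\ge1$, such that $[\Gamma_1:\Gamma_p]=p$ and $(\Z/2\Z)^p$ is a direct summand of $H_i(M_p;\Z)$ for $1\le i\le n-2$. In particular, in each of these degrees
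\[
\log_2|\tors H_i(M_p;\Z)|\ge p .
\]
\end{theorem}

The proof in \cite{Ale25} is an induction on $n$. It starts from a colouring of the right-angled dodecahedron, and each step needs an equivariant refinement of the virtual retraction theorem of Bergeron--Haglund--Wise (\cite{BHW11}), which rests on cube complexes. The proof below treats all dimensions and degrees at once, and uses no retractions, cube complexes or separability theorems. Beyond basic topology and geometry, it relies on three textbook facts: the cocompactness of one arithmetic group, Minkowski's lemma, and the existence of the spinor norm.

The model is flat. Cut the $3$-torus along a horizontal $2$-torus and reglue it by a half-turn. A horizontal coordinate circle becomes homologous to its negative. It still meets a vertical surface exactly once, so its class has order $2$. We do the same in a hyperbolic manifold, where there is also room for a non-separating hypersurface that misses the whole picture. The $p$-fold cyclic cover along that hypersurface contains $p$ disjoint copies of the picture.

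The individual ingredients have the following sources. Multiplying torsion by such a cyclic cover is the idea of the three-dimensional case in \cite{Ale25}. Non-separating hypersurfaces in congruence manifolds go back to Millson (\cite{Mil76}; see also \cite{Lub96}), and the use of the spinor norm in this setting to Millson--Raghunathan (\cite{MR81}). Hyperbolic manifolds with $n$ symmetric orthogonal hypersurfaces having a single common point are due to Charney--Davis (\cite[Section~6]{CD95}); we give a full proof of an explicit version with one additional hypersurface. Bustamante--Reyes--Riolo (\cite{BRR26}) use Charney--Davis manifolds to transfer cohomology classes from flat manifolds to hyperbolic ones, and our $M_1$ is in the same spirit. Regluing an arithmetic manifold by an involution is the ``twist'' that Chen (\cite[Section~4.1]{Che25}) applies to cobordism.

\subsection*{Structure of the paper}
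Section~\ref{sec:prelim} fixes notation and states the three textbook facts. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from two lemmas about a congruence subgroup of level $3$. Their proofs occupy Sections~\ref{sec:sheets} and~\ref{sec:walls}.

\section{Preliminaries}\label{sec:prelim}

\subsection{An arithmetic group}
Let $\varphi=\frac{1+\sqrt5}{2}$, so that $\varphi^2=\varphi+1$. The ring of integers $\OO=\Z[\varphi]$ of $k=\mathbb{Q}(\sqrt5)$ is a principal ideal domain, in which $\varphi$ is a unit and $2$ and $3$ are prime. We write $\bar a$ for the Galois conjugate of $a\in k$, and $N(a)=a\bar a$. All congruences are modulo $3$. Consider the quadratic form
\[
q(x)=-\varphi x_0^2+x_1^2+\dots+x_n^2,
\]
with bilinear form $\langle\cdot,\cdot\rangle$ and standard basis $e_0,\dots,e_n$. Since $\bar\varphi<0$, the conjugate form $\bar q$ is positive definite.

Our model of $\HH^n$ is the sheet of the hyperboloid $\{q=-\varphi\}\subset\mathbb{R}^{n+1}$ that contains $e_0$, with the metric scaled to have curvature $-1$. Let $G$ be the subgroup of $\mathrm{O}(q,\OO)$ that preserves this sheet. It acts on $\HH^n$ properly discontinuously and cocompactly (see \cite[Section~12.8]{Rat19}). Its finite-index subgroups are, by definition, arithmetic of simplest type. Put
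\[
\Gamma=\{g\in \mathrm{O}(q,\OO)\mid g\equiv I\}.
\]
Minkowski's lemma says that the kernel of $\mathrm{GL}_m(\Z)\to\mathrm{GL}_m(\Z/3\Z)$ is torsion-free. As $\OO^{n+1}\cong\Z^{2n+2}$, the group $\Gamma$ is torsion-free. Its elements have determinant $1$, because $-1\not\equiv1$.

\subsection{The spinor norm}
Let $F$ be $k$ or the field $\OO/3\OO$; over both, $q$ is non-degenerate. A vector $w\in F^{n+1}$ with $q(w)\neq0$ defines the reflection $r_w(x)=x-2\langle x,w\rangle w/q(w)$. Every $g\in\mathrm{O}(q,F)$ is a product $r_{w_1}\cdots r_{w_m}$, and the class of $q(w_1)\cdots q(w_m)$ in $F^\times/(F^\times)^2$ depends only on $g$ (\cite[\S\S43, 55]{OMe63}). This class is the \emph{spinor norm} of $g$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The congruence manifold}
The first lemma is proved in Section~\ref{sec:sheets}.

\begin{lemma}\label{lem:sheets}
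No element of $\Gamma$ exchanges the two sheets of $\{q=-\varphi\}$.
\end{lemma}

Thus $\Gamma$ is a normal subgroup of finite index in $G$, and $X=\HH^n/\Gamma$ is a closed oriented hyperbolic manifold on which $G$ acts by isometries. Let $\rho\in G$ be the \emph{half-turn} that changes the signs of $x_1$ and $x_{n-1}$. These are two different coordinates since $n\ge3$, so $\rho$ preserves the orientation of $X$. The second lemma is proved in Section~\ref{sec:walls}.

\begin{lemma}\label{lem:walls}
There are closed, connected, co-oriented, embedded totally geodesic hypersurfaces $Y_1,\dots,Y_n,S\subset X$ such that:
\begin{enumerate}
\item[(a)] $\rho(Y_j)=Y_j$ for all $j$, and $\rho$ reverses the co-orientation of $Y_j$ exactly when $j\in\{1,n-1\}$;
\item[(b)] the $Y_j$ meet pairwise orthogonally, and $Y_1\cap\dots\cap Y_n$ is a single point;
\item[(c)] $S$ is disjoint from every $Y_j$, and $X\setminus S$ is connected.
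\end{enumerate}
\end{lemma}

\subsection{The manifolds $M_p$}
Cut $X$ along $Y_n$. The boundary of the result consists of two copies $Y_n^+$ and $Y_n^-$ of $Y_n$. Let $M_1$ be obtained by gluing $y^+$ to $\rho(y)^-$ for all $y\in Y_n$.

By (a), $\rho$ preserves the orientation of $Y_n$, so $M_1$ is a closed oriented manifold. By (c), we may regard $S$ as a hypersurface in $M_1$. Put $U=M_1\setminus S$. The spaces $U$ and $X\setminus S$ differ only in the map used to glue the connected sets $Y_n^+$ and $Y_n^-$, and this map does not affect the number of components. Hence $U$ and $M_1$ are connected.

A neighbourhood of the point $y^+=\rho(y)^-$ of $M_1$ consists of two half-balls of $X$, centred at $y$ and $\rho(y)$. The identity on the first and $\rho^{-1}$ on the second identify it with a ball in $X$. So $M_1$ has an atlas of charts in $\HH^n$ whose transition maps lie in $G$. Being compact, $M_1$ is complete, and therefore $M_1=\HH^n/\Gamma_1$ with holonomy group $\Gamma_1\subseteq G$. The index is finite because $\Gamma_1$ is cocompact.

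Now cut $M_1$ along $S$ and glue $p$ copies of the result in a cycle. This gives a connected $p$-fold cover $M_p=\HH^n/\Gamma_p$ of $M_1$. It is compact, orientable and arithmetic of simplest type, and it contains $p$ disjoint copies of $U$.

\subsection{The torsion classes}
Fix $i$ with $1\le i\le n-2$, and consider
\[
A=Y_{i+1}\cap\dots\cap Y_{n-1},\qquad B=Y_1\cap\dots\cap Y_i,\qquad C=A\cap Y_n .
\]
These are closed, possibly disconnected submanifolds of $X\setminus S$, of dimensions $i+1$, $n-i$ and $i$. Orient them using the orientation of $X$ and the co-orientations of the $Y_j$, in order. By (a), $\rho$ reverses the co-orientation of exactly one of $Y_{i+1},\dots,Y_n$, namely $Y_{n-1}$. Hence $\rho$ maps $C$ to itself and reverses its orientation.

Cutting $A$ along $C$ gives a compact oriented manifold with boundary $\pm(C^+-C^-)$, so $[C^+]=[C^-]$ in $H_i(U;\Z)$. On the other hand, $C^+$ is glued to $C^-$ by $\rho$, so $[C^+]=-[C^-]$. Therefore
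\begin{equation}\label{eq:two}
2[C^+]=0\quad\text{in } H_i(U;\Z).
\end{equation}

The submanifold $B$ is $\rho$-invariant and orthogonal to $Y_n$. After cutting and regluing, it therefore closes up to a closed submanifold $B'\subset U$, which need not be orientable. By (b), $B$ and $C$ meet transversally in exactly one point, and hence so do $B'$ and $C^+$.

Let $B_1,\dots,B_p$ and $C_1,\dots,C_p$ be the copies of $B'$ and $C^+$ in the $p$ disjoint copies of $U$ in $M_p$. Consider the homomorphisms
\[
(\Z/2\Z)^p\longrightarrow H_i(M_p;\Z)\longrightarrow(\Z/2\Z)^p .
\]
The first sends the standard basis to $[C_1],\dots,[C_p]$, and is well defined by \eqref{eq:two}. The second records the intersection numbers modulo $2$ with $B_1,\dots,B_p$. Since $C_j$ meets $B_j$ once and misses $B_l$ for $l\ne j$, the composition is the identity. So $(\Z/2\Z)^p$ is a direct summand of $H_i(M_p;\Z)$. \qed

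\section{Proof of Lemma~\ref{lem:sheets}}\label{sec:sheets}

Let $g\in\Gamma$, and represent its spinor norm over $k$ by a square-free element $a\in\OO$. A reflection $r_w$ exchanges the sheets exactly when $q(w)<0$, so we must show that $a>0$. We have $\bar a>0$ because $\bar q$ is positive definite. It thus suffices to prove that $N(a)>0$.

Let $R\subset k$ be the localisation of $\OO$ at a maximal ideal other than $(2)$. Then
\begin{equation}\label{eq:local}
g=r_{w_1}\cdots r_{w_m}\quad\text{for some } w_l\in R^{n+1}\text{ with } q(w_l)\in R^\times .
\end{equation}
Indeed, suppose that $h\in\mathrm{O}(q,R)$ fixes $e_0,\dots,e_{j-1}$, and put $w_\pm=he_j\pm e_j$. The sum $q(w_-)+q(w_+)=4q(e_j)$ is a unit of the local ring $R$, so $q(w_-)$ or $q(w_+)$ is a unit. Accordingly, $r_{w_-}h$ or $r_{e_j}r_{w_+}h$ fixes $e_0,\dots,e_j$. Starting from $h=g$ and repeating this for $j=0,\dots,n$ gives \eqref{eq:local}.

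By \eqref{eq:local}, $a$ has even valuation at every prime other than $2$. So $a$ is a unit or twice a unit, and $N(a)\in\{\pm1,\pm4\}$.

Now take $R$ to be the localisation at $(3)$. The reduction of \eqref{eq:local} expresses the identity as a product of reflections over $\OO/3\OO$, so $b=q(w_1)\cdots q(w_m)$ is a square modulo $3$. The quotient $a/b$ is a unit of $R$ and a square in $k$, hence a square in $R$. Thus $a\equiv d^2$ for some $d\in\OO$, and $N(a)\equiv N(d)^2\not\equiv-1$. This excludes the values $-1$ and $-4$. \qed

\section{Proof of Lemma~\ref{lem:walls}}\label{sec:walls}

Call $v\in\OO^{n+1}$ a \emph{root} if $q(v)=1$. Let $H_v=v^\perp\cap\HH^n$ be the corresponding hyperplane, co-oriented by $v$. These hyperplanes form a locally finite family, since the reflections $r_v$ belong to $G$. For roots $v$ and $w$,
\begin{equation}\label{eq:roots}
H_v\cap H_w\ne\varnothing\quad\Longrightarrow\quad w=\pm v\ \text{ or }\ \langle v,w\rangle=0 .
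\end{equation}
Indeed, put $c=\langle v,w\rangle$. If the hyperplanes are distinct and meet, then $c$ is the cosine of an angle between them, and $|c|<1$. The Cauchy--Schwarz inequality for $\bar q$ gives $|\bar c|\le1$. So the integer $N(c)$ vanishes, and $c=0$.

Any two roots $w,w'$ in an orbit $\Gamma v$ satisfy $\langle w,w'\rangle\equiv1$. By \eqref{eq:roots}, their hyperplanes are disjoint unless $w=w'$. Hence the image $Y(v)$ of $H_v$ in $X$ is a closed, connected, co-oriented, embedded totally geodesic hypersurface. For $g\in G$ we have $gY(v)=Y(gv)$ as co-oriented hypersurfaces. Put $Y_j=Y(e_j)$ for $1\le j\le n$. Then (a) is immediate.

\subsection*{Proof of (b)}
For $j\ne l$ we have $e_j\not\equiv\pm e_l$, so $Y_j$ and $Y_l$ meet orthogonally by \eqref{eq:roots}. All the $Y_j$ contain the image of $e_0$. Let $x\in\HH^n$ project to any point of $Y_1\cap\dots\cap Y_n$. We must show that $x\in\Gamma e_0$.

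Choose $v_j\in\Gamma e_j$ with $x\in H_{v_j}$. The roots $v_1,\dots,v_n$ are orthonormal, so $\OO^{n+1}$ is the direct sum of their span and its orthogonal complement. As $\OO$ is a principal ideal domain, the complement is generated by one vector $v_0$. Comparing the Gram determinants of the bases $v_0,\dots,v_n$ and $e_0,\dots,e_n$ gives $q(v_0)=-\varphi u^2$ with $u\in\OO^\times$. Since $x$ is proportional to $v_0$, we get $x=\pm v_0/u\in\OO^{n+1}$. So the matrix $g$ with columns $x,v_1,\dots,v_n$ belongs to $G$.

For $j\ge1$ we have $v_j\equiv e_j$, and hence $x_j=\langle x,e_j\rangle\equiv\langle x,v_j\rangle=0$. Thus $g\equiv D$, where $D=\diag(\varepsilon,1,\dots,1)$ and $\varepsilon=\det g=\pm1$. The element $gD\in\Gamma$ sends $e_0$ to $\varepsilon x$. Lemma~\ref{lem:sheets} forces $\varepsilon=1$, so $x\in\Gamma e_0$.

\subsection*{Proof of (c)}
For $1\le j\le n$, let $t_j$ act by
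\[
(x_0,x_j)\mapsto(\varphi x_0+x_j,\ \varphi x_0+\varphi x_j)
\]
and fix the other coordinates. The identity $\varphi^2=\varphi+1$ shows that $t_j\in G$. Put $t=t_n\cdots t_1$ and $S=tY_1=Y(s)$, where
\[
s=te_1=\varphi^{n-1}e_0+\varphi e_1+\sum_{j=2}^n\varphi^{j-1}e_j .
\]
All coordinates of $s$ are units. So for $v\in\Gamma e_j$ we have $s\not\equiv\pm v$ and $\langle s,v\rangle\equiv s_j\not\equiv0$. By \eqref{eq:roots}, $H_s$ misses $H_v$, and therefore $S$ misses $Y_j$.

Finally, by (b), the closed $1$-manifold $Y_2\cap\dots\cap Y_n$ crosses $Y_1$ exactly once. Hence $Y_1$ does not separate $X$, and neither does its image $S$ under the isometry $t$. \qed

\end{document}
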